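\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hom}{\mathrm{Hom}}
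\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{/\!/}

\begin{document}
\title{Instantons and Stratified Mukai Flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fu's speculation that stratified Mukai flops generate all birational maps between symplectic resolutions of a singularity, and all birational maps between projective hyperk\"ahler manifolds. We show that both assertions are false, even when the intermediate manifolds are allowed to be non-K\"ahler. For manifolds of $\Kn$ type we find the exact range of validity: the speculation holds if and only if $n \leq 5$.
\end{abstract}

\maketitle

\tableofcontents

%==========================================================================
\section{Introduction}
%==========================================================================

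This paper concerns the factorization of birational maps between holomorphic symplectic manifolds. The simplest such map is Mukai's flop \cite{Mukai}, modelled on the cotangent bundles of a projective space and its dual. In dimension $4$ no others are needed, by a theorem of Wierzba and Wi\'sniewski \cite{WW} (see also \cite{BHL}). In higher dimensions there are also the \emph{stratified Mukai flops}, in which projective space is replaced by a Grassmannian \cite{Markman}, a spinor variety, or a homogeneous space of $E_6$.

Namikawa \cite{NamikawaOrbits} proved that stratified Mukai flops connect any two symplectic resolutions of a nilpotent orbit closure, and Fu extended this to covers of nilpotent orbits. On this evidence, Fu \cite[\S 1]{Fu} put forward a two-part speculation:
\begin{enumerate}
\item any two projective symplectic resolutions of a symplectic singularity are related by stratified Mukai flops;
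\item any birational map between projective hyperk\"ahler manifolds decomposes into a sequence of stratified Mukai flops.
\end{enumerate}
We begin with (1). The counterexamples are the quiver varieties $\CM_{g,w}$ of \S\ref{sec-quiver}, the smallest being the $10$-dimensional space of centred $SU(3)$ instantons of charge $2$.

\begin{theorem}\label{intro-local}
Let $g \geq 1$ and $w \geq 2$, with $(g,w) \neq (1,2)$. The cone $\CM_{g,w}$ has two projective symplectic resolutions that are not related by stratified Mukai flops over any neighbourhood of the vertex.
\end{theorem}

The compact case requires an additional argument, since a factorization might begin with flops along unrelated curves. We dispose of these by deforming the whole factorization at once, and obtain the following.

\begin{theorem}\label{intro-global}
For every $n \geq 6$, there is a birational map between projective hyperk\"ahler manifolds of $\Kn$ type that is not a composition of stratified Mukai flops.
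\end{theorem}

\begin{remark}
In both theorems the intermediate spaces may be arbitrary complex manifolds. Both remain true if one admits every flop that is locally modelled on a Springer map, for any semisimple group and any parabolic subgroup.
\end{remark}

\begin{remark}
The contractions that we use are classical: they are due to Nakajima \cite{Nakajima} in the local case and to Li \cite{Li} in the compact case. Bayer and Macr\`i \cite[\S 14]{BM2} have shown that flopping loci in moduli spaces on K3 surfaces can have many components. What we add is an obstruction that applies to every possible factorization.
\end{remark}

In the positive direction, Hu and Yau \cite{HuYau} conjectured that Mukai flops suffice once subvarieties of codimension greater than $2$ are discarded. For compact hyperk\"ahler manifolds this was recently proved by Amerik, Soldatenkov and Verbitsky \cite{ASV}. In the last part of the paper we show that nothing has to be discarded for $\Kn$ type up to dimension $10$, so that the bound in Theorem \ref{intro-global} is sharp.

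\begin{theorem}\label{intro-positive}
For $n \leq 5$, every birational map between projective hyperk\"ahler manifolds of $\Kn$ type is a composition of ordinary Mukai flops between projective manifolds.
\end{theorem}

\begin{remark}
The extremal rays and their exceptional loci for small $n$ were described by Amerik and Verbitsky \cite{AV}. For Theorem \ref{intro-positive} we need the analytic type of the contraction at every point. We get it from the wall-crossing theory of Bayer--Macr\`i \cite{BM2} and the deformation theory of Bakker--Lehn \cite{BL}.
\end{remark}

%==========================================================================
\section{Flops and Quot Schemes}
%==========================================================================

\subsection{Stratified Mukai Flops}

We work with complex spaces. A \emph{hyperk\"ahler manifold} is a compact irreducible holomorphic symplectic K\"ahler manifold, and $q$ denotes its Beauville--Bogomolov form. A proper bimeromorphic map is \emph{small} if its exceptional locus has codimension at least $2$.

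\begin{definition}
A \emph{flop} is a diagram
\[
  X \xrightarrow{\ f\ } Y \xleftarrow{\ f^+} X^+
\]
of small proper bimeromorphic maps, with $X$ and $X^+$ smooth and $Y$ normal, such that locally on $Y$
\begin{itemize}
\item the canonical bundle $K_X$ is trivial;
\item there is an $f$-ample line bundle $L$ whose transform on $X^+$ is $f^+$-antiample.
\end{itemize}
We use the same word for the induced map $X \dashrightarrow X^+$.
\end{definition}

Locally on $Y$ we then have
\begin{equation}\label{eqn-proj}
  X = \Proj \bigoplus_{j \geq 0} f_\ast L^{j}, \qquad X^+ = \Proj \bigoplus_{j \geq 0} f_\ast L^{-j}.
\end{equation}
In particular, $f^+$ is an isomorphism over any open set over which $f$ is. The fibres of $f$ are connected and projective. The space $Y$ has terminal singularities, and $R^i f_\ast \CO_X = 0$ for $i>0$ by Grauert--Riemenschneider vanishing.

For a parabolic subgroup $P$ of a semisimple group $G$, we refer to
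\[
  T^\ast(G/P) \longrightarrow \Spec \BC[T^\ast(G/P)]
\]
as the \emph{Springer map}. The moment map to $\fg^\ast$ factors through it. For each of the following pairs, the two Springer maps have the same target and form a flop \cite{NamikawaOrbits, Fu}:
\begin{itemize}
\item the Grassmannians $Gr(k,m)$ and $Gr(m-k,m)$, with $0 < 2k < m$;
\item the two spinor varieties of $SO(4k+2)$, with $k \geq 2$;
\item $E_6/P_1$ and $E_6/P_6$;
\item $E_6/P_3$ and $E_6/P_5$.
\end{itemize}

\begin{definition}
A flop is a \emph{stratified Mukai flop} if, locally on $Y$, it is isomorphic to an open part of the product of one of these diagrams with some $\BC^{2l}$. It is an \emph{ordinary Mukai flop} if only the first diagram with $k=1$ is used.
\end{definition}

Our negative results use a single property of these flops.

\begin{definition}
A flop is \emph{mild} if $\dim \ker df_x \leq \frac{1}{2}\dim X$ for every $x \in X$, where $df_x$ is the map on Zariski tangent spaces.
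\end{definition}

\begin{lemma}\label{lemma-mild}
If $f$ is locally isomorphic to the product of a Springer map with the identity of $\BC^{2l}$, then the flop is mild. In particular, stratified Mukai flops are mild.
\end{lemma}

\begin{proof}
The moment map embeds each cotangent space of $G/P$ linearly in $\fg^\ast$. The rank of $df_x$ is therefore at least $\dim G/P + 2l$, while $\dim X = 2\dim G/P + 2l$.
\end{proof}

\subsection{Punctual Quot Schemes}

Fix $e \geq 2$ and $w \geq 2$, and put $V = \BC^2$ and $W = \BC^w$. Let $\CN \subset \fsl(V)^e$ be the reduced cone of tuples $z = (z_1, \dots, z_e)$ whose entries are multiples of a single nilpotent matrix. Define
\[
  Q_{e,w} = \{ (z,i) \in \CN \times \Hom(W,V) \mid i(W) \textrm{ generates } V \textrm{ under } z \} \,/\, GL(V).
\]
The action is free. Let $\CO$ be the polynomial ring in $e$ variables and $\fm$ the ideal of the origin. A pair $(z,i)$ is the same as a length $2$ quotient $W \otimes \CO \to V$ supported at the origin. Thus $Q_{e,w}$ is the punctual Quot scheme with its reduced structure, an irreducible projective variety of dimension $e+2w-3$.

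The locus $Q^0 = \{z=0\}$ is the Grassmannian of $2$-dimensional quotients of $W$. The tangent space to a cone at its vertex is its linear span, and $\CN$ spans $\fsl(V)^e$. Hence
\begin{equation}\label{eqn-tangent}
  \dim T_p Q_{e,w} = 3e + 2w - 4 \qquad \textrm{for } p \in Q^0.
\end{equation}

For $\lambda \in \BP(W^\ast)$, let $K_\lambda$ be the kernel of $\lambda: W \otimes \CO \to \CO/\fm$. Let $P_\lambda \subset Q_{e,w}$ consist of the quotients through which $\lambda$ factors. These correspond to hyperplanes in $K_\lambda/\fm K_\lambda$, so $P_\lambda \cong \BP^{e+w-2}$ and $P_\lambda \cap Q^0 \cong \BP^{w-2}$. The $P_\lambda$ cover $Q_{e,w}$. Any two of them meet, namely at the point $(\lambda, \lambda'): W \to \BC^2$ of $Q^0$.

In the next proposition the target is not assumed to be projective, so it would not be enough to compute a Picard number.

\begin{proposition}\label{prop-simple}
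A holomorphic map $f$ from $Q_{e,w}$ to a complex space is either finite or constant.
\end{proposition}

\begin{proof}
We first recall two standard rigidity facts. Suppose that a connected complex Lie group $H$ acts on a projective variety, and that a holomorphic map $f$ contracts an irreducible curve $C$. For $h$ near the identity, $f(hC)$ lies in a Stein open set and so is a point. By the identity theorem, $f$ contracts $hC$ for all $h \in H$.

It follows that a map from a projective space or a Grassmannian which contracts a curve is constant. Indeed, being joined by a chain of contracted curves is a non-trivial invariant equivalence relation, and the stabilizer of a point is a maximal subgroup.

Now suppose that $f$ is not finite on $Q_{e,w}$, so that it contracts an irreducible curve $C$. Let $Q'$ be the open set on which $i$ is surjective. The connected group $GL_w(\CO/\fm^2)$ moves every point into $Q'$. To see this, suppose that $i$ has rank $1$. Choose $0 \neq a \in \ker i$, and choose $b \in W$ and $s$ with $z_s i(b) \neq 0$. Then the change of basis $a \mapsto a + z_s b$ makes $i$ surjective. We may therefore assume that $C$ contains a point $p \in Q'$.

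Let $\BC^\ast$ act by $t \cdot (z,i) = (tz,i)$. As $t \to 0$, every point of $Q'$ flows into $Q^0$. Put $p_0 = \lim t\cdot p$, and let $C_0$ be the support of the limit of the cycles $t \cdot C$. It is an invariant curve through $p_0$. Each $t \cdot C$ is mapped to the point $f(t \cdot p)$, so by continuity $f$ contracts $C_0$. Let $C_1$ be a component of $C_0$ through $p_0$. There are two cases.

If $C_1$ is not fixed pointwise, it is the closure of the orbit of some $(z,i)$ with $z \neq 0$. This orbit lies in $P_\lambda$, where $\lambda$ is the map $W \to V/\sum_s z_s V$.

If $C_1$ is fixed pointwise, it lies in $Q^0$. Then $w \geq 3$, and $f$ is constant on $Q^0$. In particular, it contracts $P_\lambda \cap Q^0$, which has positive dimension.

In either case $f$ contracts a curve in some $P_\lambda$, and hence all of $P_\lambda$. Using the action of $GL(W)$, we see that it contracts every $P_\lambda$. These cover $Q_{e,w}$ and meet pairwise, so $f$ is constant.
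\end{proof}

\subsection{The Obstruction}

\begin{definition}
Let $\pi: X \to Y$ be a proper bimeromorphic map from a complex manifold to a normal space. We call $y \in Y$ a \emph{Quot point} if the reduced fibre $\pi^{-1}(y)$ is isomorphic to some $Q_{e,w}$ with
\[
  3e + 2w - 4 > \tfrac{1}{2} \dim X.
\]
\end{definition}

\begin{proposition}\label{prop-obstruction}
Suppose that $y$ is a Quot point and that $Y$ contains no compact curves. Then every composition of mild flops starting from $X$ is an isomorphism on a neighbourhood of $\pi^{-1}(y)$.
\end{proposition}

\begin{proof}
Let $X \xrightarrow{f} Z \leftarrow X^+$ be the first flop. The fibres of $f$ are connected and projective, and $Y$ contains no compact curves, so $\pi$ is constant on them. Since $Z$ is normal, $\pi$ factors through a proper map $Z \to Y$. Thus $X^+$ is also proper and bimeromorphic over $Y$.

By Proposition \ref{prop-simple}, the restriction of $f$ to $\pi^{-1}(y)$ is constant or finite. If it were constant, then $\ker df_p$ would contain $T_p Q_{e,w}$ for $p \in Q^0$. By \eqref{eqn-tangent}, this contradicts mildness.

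So the restriction is finite. The union of the positive-dimensional fibres of $f$ is then a closed set disjoint from $\pi^{-1}(y)$, and its image misses a neighbourhood $\Omega$ of $y$. By Zariski's main theorem $f$ is an isomorphism over $\Omega$, and hence so is the flop. In particular, $y$ is a Quot point of $X^+ \to Y$, and we conclude by induction on the number of flops.
\end{proof}

%==========================================================================
\section{Instantons}
%==========================================================================

\subsection{Quiver Varieties}\label{sec-quiver}

Keep $V = \BC^2$ and $W = \BC^w$, and assume that $g \geq 1$, $w \geq 2$ and $(g,w) \neq (1,2)$. The group $GL(V)$ acts on the symplectic vector space
\[
  \fsl(V)^{2g} \oplus \Hom(W,V) \oplus \Hom(V,W),
\]
with moment map
\[
  \mu(z,i,j) = \sum_{s=1}^g [z_s, z_{g+s}] + ij.
\]
Let $\CM_{g,w} = \mu^{-1}(0) \red GL(V)$. Let $\CM^+_{g,w}$ be the quotient of the open subset of $\mu^{-1}(0)$ on which $i(W)$ generates $V$ under $z$. Let $\CM^-_{g,w}$ be the quotient of the open subset on which $\ker j$ contains no non-zero $z$-invariant subspace.

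Up to a factor $\BC^{2g}$ recording the traces, these are the Nakajima varieties of the quiver with one vertex and $g$ loops. The varieties $\CM^\pm_{g,w}$ are smooth and symplectic of dimension $6g+4w-8$, and the natural maps
\[
  \pi^\pm : \CM^\pm_{g,w} \longrightarrow \CM_{g,w}
\]
are projective \cite{Nakajima}. The line bundle induced by $\det V$ is $\pi^+$-ample and $\pi^-$-antiample.

\begin{lemma}\label{lemma-small}
The variety $\CM_{g,w}$ is normal, and the maps $\pi^\pm$ are small resolutions.
\end{lemma}

\begin{proof}
Following Crawley-Boevey, replace $W$ by a second vertex joined to the first by $w$ arrows. The dimension vector is then $(1,2)$, which lies in the fundamental region. The function $p$ of \cite{CB1} is
\[
  p(a,b) = 1 - a^2 + (g-1)b^2 + wab.
\]
There are three non-trivial decompositions of $(1,2)$:
\[
  (1,1)+(0,1), \qquad (1,0)+(0,2), \qquad (1,0)+(0,1)+(0,1).
\]
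The number $p(1,2)$ exceeds the sum of the values of $p$ on the parts by
\[
  2g+w-3, \qquad 2w-1, \qquad 2g+2w-4,
\]
respectively, and each of these is at least $2$. By \cite[Theorems 1.2 and 1.3]{CB1}, the scheme $\mu^{-1}(0)$ is reduced and irreducible, and the non-simple representations have codimension at least $4$ in the quotient. The quotient is normal by \cite{CB2}. The maps $\pi^\pm$ are isomorphisms over the simple locus. Being symplectic resolutions they are semismall \cite{Kaledin}, so their exceptional loci have codimension at least $2$.
\end{proof}

We can now prove Theorem \ref{intro-local}. By Lemma \ref{lemma-mild}, it is contained in the following statement.

\begin{theorem}\label{thm-local}
The map $\CM^+_{g,w} \dashrightarrow \CM^-_{g,w}$ is not a composition of mild flops over any open neighbourhood $\Omega$ of the vertex.
\end{theorem}

\begin{proof}
Let $(z,i,j)$ represent a point of $\CM^+_{g,w}$ over the vertex. The invariants $j\, m(z)\, i$ vanish for all words $m$, and $i(W)$ generates $V$, so $j=0$. The traces of all non-empty words in $z$ vanish as well. Hence the $z_s$ are simultaneously strictly triangular, that is, $z \in \CN$. Conversely, any stable triple $(z,i,0)$ with $z \in \CN$ satisfies $\mu=0$ and lies over the vertex. The reduced central fibre is therefore $Q_{2g,w}$. Since
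\[
  6g+2w-4 > 3g+2w-4 = \tfrac12 \dim \CM^+_{g,w},
\]
the vertex is a Quot point.

As $\CM_{g,w}$ is affine, $\Omega$ contains no compact curves. If the map were a composition of mild flops, then by Proposition \ref{prop-obstruction} it would be an isomorphism near the central fibre. It identifies the two line bundles $\det V$ over the simple locus, and so, by Lemma \ref{lemma-small}, it would identify them on the central fibre. But one of them is ample there and the other is antiample.
\end{proof}

\begin{example}
For $g=1$, the equation $\mu=0$ is the ADHM equation. The variety $\CM^+_{1,w} \times \BC^2$ is the moduli space of framed torsion-free sheaves on $\BP^2$ of rank $w$ with $c_2=2$, and $\pi^+$ is its map to the Uhlenbeck space. For $w=3$ we get a $10$-dimensional counterexample. Its central fibre has dimension $5$, with tangent spaces of dimension $8$ along a plane.
\end{example}

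\subsection{Sheaves on K3 Surfaces}

We next find a Quot point on a compact manifold.

\begin{proposition}\label{prop-k3}
For every $n \geq 6$, there is a projective hyperk\"ahler manifold $X$ of $\Kn$ type with a small contraction $\pi: X \to Y$, such that $Y$ is projective, the relative Picard number is one, and $\pi$ has a Quot point.
\end{proposition}

\begin{proof}
Write $n = 2w+\epsilon$ with $w \geq 3$ and $\epsilon \in \{0,1\}$. Let $S$ be a K3 surface with $\Pic(S) = \BZ H$, where $H$ is ample and $H^2 = 2w+2\epsilon-2$. Let $M_k$ be the moduli space of semistable sheaves with Mukai vector
\[
  v_k = (w, H, 1-k), \qquad v_k^2 + 2 = 2\epsilon + 2wk.
\]
Since $H$ generates $\Pic(S)$, these sheaves are slope stable. For $k<0$ we have $v_k^2 < -2$, so $M_k$ is empty. For $k \geq 0$ it is a non-empty projective manifold of dimension $2\epsilon+2wk$. Moreover, $X = M_2$ is hyperk\"ahler of $\Kn$ type, with Picard number $2$ \cite{OGrady, Yoshioka}.

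There is a morphism from $X$ to a projective variety, the Gieseker--Uhlenbeck map, which identifies two sheaves $K$ exactly when they have isomorphic double duals and the quotients $K^{\ast\ast}/K$ define the same $0$-cycle (\cite{Li}, \cite[\S 8.2]{HL}). If this cycle has degree $d$, then $K^{\ast\ast} \in M_{2-d}$, so $d \leq 2$. The fibres are connected: as sets they are points, or copies of $\BP^{w-1}$, $\BP^{w-1} \times \BP^{w-1}$ or $Q_{2,w}$.

Let $\pi: X \to Y$ be the Stein factorization. The loci $d=1$ and $d=2$ have dimensions at most $2n-w+1$ and $2n-2w+2$. Hence $\pi$ is birational and small. It is not an isomorphism, so its relative Picard number is one.

Finally, choose $E \in M_0$ and $x \in S$. The sheaf $E$ is locally free, because $M_k$ is empty for $k<0$. Sending a length $2$ quotient $E \to T$ supported at $x$ to its kernel $K$ maps $Q_{2,w}$ onto a fibre of $\pi$. This map is injective, since $E = K^{\ast\ast}$ is simple. Its differential is a restriction of the last arrow in
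\[
  0 \to \Hom(K,K) \to \Hom(K,E) \to \Hom(K,T) \to \Ext^1(K,K).
\]
This arrow is injective, as $\Hom(K,E) = \Hom(E,E) = \BC$. So the reduced fibre is isomorphic to $Q_{2,w}$. With $e=2$ we have $3e+2w-4 = 2w+2 > n$, as required.
\end{proof}

\subsection{Flops in Families}

Proposition \ref{prop-obstruction} does not apply to a projective $Y$. It does apply to a very general deformation of $Y$, so we need to carry a factorization along a deformation. For threefolds this was done by Koll\'ar and Mori \cite[\S 11]{KM92}. The argument below is the usual one from the minimal model program.

It uses the analytic form, due to Fujino \cite{Fujino}, of the finite generation theorem of \cite{BCHM}: the relative log canonical algebra of a klt pair with rational boundary, projective over a complex space, is locally finitely generated. Throughout, $\Delta$ is a disc centred at $0$, which we shrink as needed.

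\begin{lemma}\label{lemma-family}
Let $X \xrightarrow{f} Y \leftarrow X^+$ be a flop of compact manifolds, and let $\CX \to \Delta$ be a deformation of $X$. Then the flop extends to a diagram $\CX \to \CY \leftarrow \CX^+$ of deformations over $\Delta$, whose fibres are flops. If the given flop is mild, then so are these.
\end{lemma}

\begin{proof}
Since $f_\ast \CO_X = \CO_Y$ and $R^1 f_\ast \CO_X = 0$, the map $f$ extends to a map of deformations $F: \CX \to \CY$ \cite[11.4]{KM92}. Near the central fibre, $\CY$ is normal and $F$ is small. By Nakayama's lemma, $R^i F_\ast \CO_\CX = 0$ for $i>0$.

Fix $y \in Y$. By the exponential sequence, germs of line bundles along $f^{-1}(y)$ are classified by $H^2(f^{-1}(y), \BZ)$, both on $X$ and on $\CX$. Hence, over a Stein neighbourhood of $y$ in $\CY$, the bundle $K_\CX$ is trivial and $L$ extends to an $F$-ample bundle $\CL$. Choose an effective divisor $D$ in the class $\CL^{-1}$. Finite generation for $(\CX, \delta D)$, with $\delta>0$ small and rational, lets us define locally
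\[
  \CX^+ = \Proj \bigoplus_{j \geq 0} F_\ast \CL^{-j}.
\]
This space is normal and small over $\CY$, and the transform of $\CL^{-1}$ is relatively ample on it \cite[6.2]{KM98}.

Let $X'$ be the central fibre of $\CX^+$. The pairs $(\CX, X)$ and $(\CX^+, X')$ are both crepant to $(\CY, Y)$. The first is purely log terminal, so the second is too, and hence $X'$ is normal \cite[5.51]{KM98}. By adjunction, $X' \to Y$ is crepant. Since $Y$ is terminal, this map is small. The transform of $L^{-1}$ is relatively ample on $X'$, so $X' = X^+$ by \eqref{eqn-proj}. In particular, $\CX^+$ is smooth over $\Delta$ near its central fibre.

Suppose that $\CL'$ arises from another local choice. The transform of $\CL'^{-1}$ is a line bundle on $\CX^+$. It is relatively ample on the central fibre $X^+$, and hence nearby. So the two choices give the same space near the central fibre. The local constructions therefore glue, and by compactness they give $\CX^+$ over a smaller disc.

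For small $t$, the fibre $Y_t$ is normal, and both maps to it are small by semicontinuity of dimension. Thus the fibres of the diagram are flops. Mildness persists because the rank of the differential is lower semicontinuous.
\end{proof}

\begin{theorem}\label{thm-global}
Let $X \xrightarrow{\pi} Y \leftarrow X^+$ be a flop between projective hyperk\"ahler manifolds, with $Y$ projective and with relative Picard number one. If $\pi$ has a Quot point, then the flop is not a composition of mild flops.
\end{theorem}

\begin{proof}
The curves contracted by $\pi$ span a line in $H_2(X,\BQ)$. Choose a line bundle $L$ whose class spans the $q$-dual line. It is orthogonal to the pullback of an ample class on $Y$, so $q(L)<0$. Thus $L$ has non-zero degree on the contracted curves, and we take it to be $\pi$-ample. A contracted curve is then dual to a negative multiple of $L$.

Let $L^+$ be the transform of $L$ on $X^+$, and let $A^+$ be an ample class on $X^+$. The transform of $A^+$ has negative degree on the contracted curves, and birational maps preserve $q$ \cite{Huybrechts}. Hence
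\begin{equation}\label{eqn-signs}
  q(L^+) < 0, \qquad q(L^+, A^+) > 0.
\end{equation}

Consider the smooth hypersurface in the deformation space of $X$ along which $L$ deforms. By Bakker--Lehn \cite[\S 4]{BL}, over this hypersurface $\pi$ extends to a family of contractions $\pi_t: X_t \to Y_t$, in which the $Y_t$ form a locally trivial family. The $Y_t$ are K\"ahler for small $t$ \cite{NamikawaForms}. The family of maps is locally trivial as well: since $\pi$ is small, local trivializing vector fields lift by Hartogs' theorem. In particular, each $\pi_t$ has a Quot point $y_t$, and $L_t$ is $\pi_t$-ample.

By the local Torelli theorem, there is a disc $\Delta$ through $0$ in this hypersurface such that $\Pic(X_t) \otimes \BQ = \BQ L_t$ for all but countably many $t \in \Delta$. Call these values of $t$ very general.

For very general $t$, the space $Y_t$ contains no compact curves. Indeed, $\pi_t$ is projective, so such a curve would be the image of a curve in $X_t$. All curves in $X_t$ have proportional homology classes, and some of them are contracted. The image would therefore be rationally homologous to zero, which is impossible in a K\"ahler space.

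Now suppose that $X \dashrightarrow X^+$ is a composition of mild flops. Applying Lemma \ref{lemma-family} to each of them in turn, we obtain a deformation $X_t^+$ of $X^+$ over $\Delta$, together with compositions of mild flops $X_t \dashrightarrow X_t^+$. The transforms $L_t^+$ of $L_t$ form a deformation of $L^+$. For small $t$ the manifold $X_t^+$ is hyperk\"ahler, and it has a K\"ahler class $\omega_t$ that tends to $A^+$ as $t \to 0$.

Take $t$ small and very general. By Proposition \ref{prop-obstruction}, the map $X_t \dashrightarrow X_t^+$ is an isomorphism near $\pi_t^{-1}(y_t)$. So $X_t^+$ contains a curve $C$ with $L_t^+ \cdot C > 0$. Since $\Pic(X_t^+) \otimes \BQ = \BQ L_t^+$, the class of $C$ is dual to $cL_t^+$ for some $c \in \BQ$. The first inequality in \eqref{eqn-signs} gives $c<0$. The second then gives
\[
  \omega_t \cdot C = c\, q(L_t^+, \omega_t) < 0,
\]
which is absurd.
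\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-global}]
Let $\pi: X \to Y$ be as in Proposition \ref{prop-k3}. Its flop $X^+$ exists and is projective \cite{BCHM}. It is smooth by Namikawa \cite{NamikawaQ}, and it is deformation equivalent to $X$ by Huybrechts \cite{Huybrechts}. Now apply Theorem \ref{thm-global} and Lemma \ref{lemma-mild}.
\end{proof}

\begin{remark}
Theorem \ref{thm-global} makes no assumption on the Picard number of $X$, and Quot points persist under locally trivial deformation. Hence every projective locally trivial deformation of these flops is again a counterexample.
\end{remark}

%==========================================================================
\section{Low Dimensions}
%==========================================================================

\subsection{Rank Two Lattices}

We will show that for $n \leq 5$, a semistable object on a suitable flopping wall has at most two stable factors. This reduces to the following numerical statement.

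\begin{lemma}\label{lemma-lattice}
Let $\CH$ be an even lattice of signature $(1,1)$, and let $v \in \CH$ be primitive with $v^2>0$. Assume that no isotropic $b \in \CH$ has $(b,v) \in \{1,2\}$. Suppose that $v = u_1 + \dots + u_r$ with $r \geq 3$, where the $u_i \in \CH$ satisfy
\[
  u_i^2 \geq -2, \qquad (u_i,v) > 0, \qquad (u_i,u_j) \geq 0 \ \textrm{ if } u_i \neq u_j.
\]
Then $v^2 \geq 10$.
\end{lemma}

\begin{proof}
Since $v^2$ is even, it suffices to show that $v^2>8$. Call a summand \emph{spherical} if its square is $-2$. There is a real linear form $\tau$ on $\CH$ such that
\[
  v^2\,(u,u') = (u,v)(u',v) - \tau(u)\tau(u').
\]
A spherical summand has $|\tau(u)| > (u,v)$, and an isotropic one has $|\tau(u)| = (u,v)$. So if $u$ is spherical and $u' \neq u$ is a spherical or isotropic summand, then $\tau(u)$ and $\tau(u')$ have opposite signs. In particular, at most two distinct spherical classes occur.

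Next, a class $u$ with $0 < (u,v) < v^2$ is not proportional to the primitive vector $v$. If moreover $u^2>0$, it follows that
\begin{equation}\label{eqn-hodge}
  (u,v) > \sqrt{2v^2} \geq 2.
\end{equation}
Together with the hypothesis on isotropic classes, this shows that $(u,v) \geq 3$ for every non-spherical summand. We take three cases.

If there is no spherical summand, then $v^2 = \sum_i (u_i,v) \geq 9$.

Suppose that exactly one spherical class $s$ occurs, with multiplicity $k$. The sum of the other summands has non-negative square, so
\[
  0 \leq (v-ks)^2 = v^2 - 2k(s,v) - 2k^2.
\]
For $k \geq 2$ this gives $v^2 \geq 12$. For $k=1$ there are at least two other summands. If one of them has positive square, then $v^2 > 1 + 3 + \sqrt{2v^2}$ by \eqref{eqn-hodge}, and hence $v^2>8$. Otherwise they are all isotropic, and $\tau$ has the same sign on them. They are then multiples of one primitive isotropic class $b$ with $(b,v) \geq 3$. Thus $v = s+xb$ with $x \geq 2$, and $v^2 = -2+2x(b,v) \geq 10$.

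Finally, suppose that two spherical classes $s, s'$ occur, with multiplicities $k \leq l$. The signature forces $m = (s,s') \geq 3$. Then $m^2-4$ is not a square, so $\CH$ has no non-zero isotropic vectors. Also, $h=s+s'$ has positive square. If there is a further summand $u$, then by \eqref{eqn-hodge}
\[
  v^2 \geq (h,v)+(u,v) > 2\sqrt{2v^2},
\]
and so $v^2>8$. Otherwise $v = ks+ls'$ with $k+l \geq 3$. If $k=1$, then $l \geq 2$ and $m-2l = (s',v) \geq 1$, whence
\[
  v^2 = -2+2l(m-l) \geq -2+2l(l+1) \geq 10.
\]
If $k \geq 2$, then $l \geq 3$ because $v$ is primitive, and
\[
  v^2 \geq k\,(h,v) = k(m-2)(k+l) \geq 10. \qedhere
\]
\end{proof}

\begin{remark}
The bound is attained by $v = s+2b$ with $s^2=-2$, $b^2=0$ and $(s,b)=3$. This is the numerical type of the contraction of Proposition \ref{prop-k3} for $n=6$, where $s$ is the class of $E$ and $-b$ is the class of a point.
\end{remark}

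\subsection{Factorization via Wall-Crossing}

Write $\CN_m$ for the closure of the minimal nilpotent orbit of $\fsl_m$. An ordinary Mukai flop can be recognized from its base alone.

\begin{lemma}\label{lemma-recognize}
Let $X \xrightarrow{f} Y \leftarrow X^+$ be a flop of even-dimensional manifolds. Suppose that every singular germ of $Y$ is the germ at the origin of some $\CN_m \times \BC^{2l}$ with $m \geq 3$. Then it is an ordinary Mukai flop.
\end{lemma}

\begin{proof}
Work over a small neighbourhood of a singular point. Let $T \to Y \leftarrow T^+$ be the standard flop, with $T$ open in $T^\ast \BP^{m-1} \times \BC^{2l}$. By the exponential sequence, the germs of line bundles on $T$ along the fibre $\BP^{m-1}$ are the $\CO(k)$. So the transform of $L$ is some $\CO(k)$. All the maps are small, so $f_\ast L^j$ is the direct image of $\CO(jk)$ for every $j \in \BZ$. We have $k \neq 0$, since otherwise $X=Y$. By \eqref{eqn-proj}, the pair $(X,X^+)$ is $(T,T^+)$ or $(T^+,T)$, according to the sign of $k$.
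\end{proof}

To find the singularities of the base we use Bridgeland moduli spaces. Let $S$ be a projective K3 surface with algebraic Mukai lattice $\Lambda$, and let $v \in \Lambda$ be primitive with $v^2 = 2n-2 > 0$. Let $M$ be the moduli space of stable objects of class $v$ for a generic stability condition. We identify its N\'eron--Severi group with $v^\perp \subset \Lambda$ as in \cite{BM2}. We need three known results.
\begin{itemize}
\item[(A)] A birational contraction $X \to Y$ of a manifold of $\Kn$ type, with $b_2(Y) \geq 5$, is equivalent under locally trivial deformation to a projective contraction of such a moduli space $M$. The difference $b_2(X)-b_2(Y)$ is the relative Picard number \cite{BL}.

\item[(B)] Let $\ell$ be a rational class in the interior of the movable cone of $M$. Then $\ell$ is not orthogonal to any isotropic $b \in \Lambda$ with $(b,v) \in \{1,2\}$. There is a stability condition $\sigma_0$ with central charge
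\[
  Z(u) = -\frac{(u,v)}{v^2} + \sqrt{-1}\,(u,\ell).
\]
For generic $\sigma$ near $\sigma_0$, the space $M_\sigma(v)$ is a birational model of $M$ on which $\ell$ is nef. The curves of degree zero are exactly those parametrizing objects that are S-equivalent for $\sigma_0$. See \cite{BM1} and \cite[Theorems 1.2 and 12.3, and \S 10]{BM2}.

\item[(C)] The S-equivalence classes of $\sigma_0$-semistable objects of class $v$ form a proper algebraic space $M_{\sigma_0}(v)$ \cite{AHLH}. Its germ at a polystable object $E$ is the germ at $0$ of $\mu^{-1}(0) \red \mathrm{Aut}(E)$, where $\mu: \Ext^1(E,E) \to \Ext^2(E,E)$ is the Yoneda square \cite{AS, CPZ}.
\end{itemize}

\begin{proposition}\label{prop-germs}
Let $X$ be a projective manifold of $\Kn$ type with $2 \leq n \leq 5$. Let $X \to Y$ be a small contraction of relative Picard number one onto a normal projective variety. Then every singular germ of $Y$ is the germ at the origin of some $\CN_m \times \BC^{2l}$ with $m \geq 3$.
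\end{proposition}

\begin{proof}
Locally trivial deformation preserves the set of germs of $Y$, the smallness of the contraction, and the number $b_2(Y)=22$. By (A), we may therefore assume that $X=M$.

The ample cone of $Y$ is an open facet of the nef cone of $M$. It lies in the interior of the movable cone, because the contraction is small. The classes in $\Lambda$ orthogonal to this facet form a lattice $\CH$ of signature $(1,1)$ containing $v$.

Consider the classes $u \in \Lambda$ with $u^2 \geq -2$ and $0<(u,v) \leq v^2$. For $\ell$ in the facet, the orthogonal complement of $v$ and $\ell$ is negative definite. Hence the hyperplanes $u^\perp$ are locally finite along the facet. We may thus choose a rational class $\ell$ in the facet such that every such $u$ orthogonal to $\ell$ belongs to $\CH$. Let $\sigma_0$ be as in (B).

Let $E = E_1 \oplus \dots \oplus E_r$ be $\sigma_0$-polystable of class $v$, with stable summands of classes $u_1, \dots, u_r$. Each $Z(u_i)$ is a negative real number. So $(u_i,v)>0$ and $(u_i,\ell)=0$. Stability gives $u_i^2 \geq -2$, and therefore $u_i \in \CH$. If $u_i \neq u_j$, there are no non-zero maps between $E_i$ and $E_j$, and so $(u_i,u_j) = \dim \Ext^1(E_i,E_j) \geq 0$. Since $v^2 \leq 8$, Lemma \ref{lemma-lattice} shows that $r \leq 2$.

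If $r=1$, then $M_{\sigma_0}(v)$ is smooth at $E$. Suppose that $r=2$. The classes $u_1$ and $u_2$ are not proportional, as $v$ is primitive. Put $m = (u_1,u_2)$. If some $u_i^2$ is $-2$ or $0$, then $m = (u_i,v) - u_i^2 \geq 3$. Otherwise $m^2 > u_1^2 u_2^2 \geq 4$, and again $m \geq 3$. By (C) and Serre duality, the germ at $E$ is the product of $\Ext^1(E_1,E_1) \oplus \Ext^1(E_2,E_2)$ with
\[
  \{ (a,b) \in \BC^m \oplus (\BC^m)^\ast \mid b(a) = 0 \} \red \BC^\ast = \CN_m.
\]

It follows that $M_{\sigma_0}(v)$ is normal and that its stable locus is dense. So the natural map $M_\sigma(v) \to M_{\sigma_0}(v)$ is proper and birational. By (B), it contracts exactly the curves on which $\ell$ has degree zero. Hence $M_{\sigma_0}(v)$ is the ample model of $\ell$, which is $Y$.
\end{proof}

It remains to assemble these pieces into Theorem \ref{intro-positive}, which we restate together with its converse.

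\begin{theorem}
Every birational map between projective hyperk\"ahler manifolds of $\Kn$ type is a composition of stratified Mukai flops if and only if $n \leq 5$. In that range, ordinary Mukai flops between projective manifolds suffice.
\end{theorem}

\begin{proof}
The case $n \geq 6$ is Theorem \ref{intro-global}, and for $n=1$ every birational map is an isomorphism. Let $2 \leq n \leq 5$. By Kawamata \cite{Kawamata}, a birational map between projective minimal models is a composition of flops of relative Picard number one over projective bases. In our situation the intermediate varieties are smooth \cite{NamikawaQ}, and hence they are hyperk\"ahler of $\Kn$ type \cite{Huybrechts}. By Proposition \ref{prop-germs} and Lemma \ref{lemma-recognize}, each of these flops is an ordinary Mukai flop.
\end{proof}

\end{document}
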